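\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{lmodern}

\title{First Segment Multipliers on Free Groups\\ from a Single Cotlar Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\cb}{\mathrm{cb}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\maketitle

\begin{abstract}
Mei and Xu proved that a multiplier which depends only on the first exponent of a reduced word is completely bounded on $L^p(\hat\F_\infty)$, $1<p<\infty$, exactly when it is completely bounded on $L^p(\T)$. We give a short, self-contained proof. It applies one Cotlar identity twice, to characters and to sines. The two remainders have opposite signs, and the second controls the first. Neither the free Hilbert transform nor the boundedness of the projections onto short words is needed.
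\end{abstract}

\section*{Notation}

$\F_n$: the free group with generators $g_i$ and rank $n\in\mathbb N\cup\{\infty\}$.\\
A reduced word $h=g_{i_1}^{k_1}\cdots g_{i_r}^{k_r}$ has $\|h\|=r$ blocks. Its \emph{first segment} is $g_{i_1}^{k_1}$, and we write $k_1(h)=k_1$, with $k_1(e)=0$.\\
$W_i$: the set of words, $e$ included, which do not begin with a nonzero power of $g_i$. Each $h\ne e$ can be written in exactly one way as $g_i^kw$ with $k\neq0$, $w\in W_i$.\\
$\la$, $\mathcal L(\F_n)$, $\tau$, $L^p(\hat\F_n)$: the left regular representation, the group von Neumann algebra, its canonical trace, and the associated $L^p$ space.\\
A \emph{polynomial} is a finite sum $x=\sum_g x_g$, where $x_g=a_g\otimes\la_g$ and the $a_g$ lie in a matrix algebra $\mathbb M_d$. The norm $\|x\|_p$ is taken with respect to $\mathrm{Tr}\otimes\tau$.\\
$E=\mathrm{id}\otimes\tau$: the conditional expectation onto $\mathbb M_d$. It is contractive on every $L^p$, and $E(xx^*)=\sum_g x_gx_g^*$.\\
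$M_f$: the multiplier $x\mapsto\sum_g f(g)x_g$ of a function $f$ on $\F_n$. We put $M_f^\circ(x)=M_f(x^*)^*$; its symbol is $g\mapsto\overline{f(g^{-1})}$.\\
$\|M_f\|_{\cb}$: the completely bounded norm on $L^p$, that is, the supremum of $\|M_fx\|_p$ over all $d$ and all polynomials with $\|x\|_p\le1$ (see \cite[Lemma 1.7]{Pi98}). The maps $M_f$ and $M_f^\circ$ have the same such norm.

\section{Introduction}

One of the quickest routes to M. Riesz's theorem on the Hilbert transform $H$ is Cotlar's identity $(Hu)^2=u^2+2H(uHu)$ (\cite{Co55}). Together with H\"older's inequality, it turns a bound on $L^p$ into a bound on $L^{2p}$. The argument needs no kernel estimates, which makes it well suited to the $L^p$ spaces of a nonabelian discrete group.

Mei and Ricard \cite{MR17} found such an identity for free products and deduced the $L^p$-boundedness of the free Hilbert transform. Mei and Xu \cite{MX19} then considered the multipliers
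$$M_m:\la_h\mapsto m(k_1(h))\la_h,\qquad m:\Z\to\mathbb C.$$
They showed that $M_m$ is completely bounded on $L^p(\hat\F_n)$, $1<p<\infty$, if and only if $m$ is a completely bounded multiplier of $L^p(\T)$, with constants independent of $n$. By transference, the problem reduces to the characters $m(k)=\zeta^k$. For these, Cotlar's identity holds only up to a remainder supported on the words with at most one block, and the difficulty is to estimate that remainder.

In \cite{MX19} this is done with two earlier results. One is the square function inequality of \cite{MR17}, which comes from the free Hilbert transform and the noncommutative Khintchine inequality. The other is the complete boundedness of the projection onto words with at most one block (see \cite{RX06}). The extension to amalgamated free products by Mei, Ricard and Xu \cite{MRX21} uses both the free Hilbert transform and these projections, together with paraproducts. Gonz\'alez-P\'erez, Parcet and Xia \cite{GPX22} study identities which are exact outside a subgroup; in our setting this treats one generator at a time. In \cite{Me24} and \cite{LX26}, the short words are handled by finiteness assumptions or Haagerup type inequalities, which fail for the words with one block in $\F_n$.

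In this note we show that Cotlar's identity estimates its own remainder. For characters, the remainder is dominated by rotated copies of a positive operator $Q(x)$. For the symbols $\sqrt2\sin k\theta$, its mean over $\theta$ is $-Q(x)$, up to a term dominated by $5E(xx^*)$. Since the left side of the identity is positive, $Q(x)$ is bounded by the same kind of terms as the induction already handles. This is Lemma~\ref{sine}, and it replaces both results quoted above.

The group $T_z$, the doubling of the exponent, the positivity of the remainder for characters, and the transference step all come from \cite{MX19}, which builds on \cite{MR17} and \cite{CW76}. We write the identity in the factorized form of \cite{GPX22}. Beyond the basic properties of noncommutative $L^p$ spaces (H\"older's inequality, duality and interpolation, see \cite{PX03}), the proof uses only that free groups are residually finite. It is complete with Theorem~\ref{main}. The last section is optional and concerns the growth of the constant in $p$.

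\section{The Translation Group}

For $z=(z_i)\in\T^n$, define the multiplier $T_z$ by
$$T_z\la_e=\la_e,\qquad T_z\la_{g_i^kw}=z_i^k\la_{g_i^kw}\quad(k\ne0,\ w\in W_i).$$
For $\zeta\in\T$, $T_\zeta$ refers to the constant sequence. Let $\pi_z$ be the automorphism $\la_{g_i}\mapsto z_i\la_{g_i}$. It preserves the trace, so it is isometric on every $L^p$.

For a polynomial $x$ and a function $f$ on $\F_n$, set
\begin{align*}
B_f(x)&=M_f\big(x\,M_f(x)^*\big)+M_f^\circ\big(M_f(x)\,x^*\big)-M_fM_f^\circ(xx^*),\\
Q(x)&=\sum_i\sum_{w\in W_i}\Big(\sum_{k\ne0}x_{g_i^kw}\Big)\Big(\sum_{l\neq0}x_{g_i^lw}\Big)^*.
\end{align*}
We write $B_z$ for $B_f$ when $M_f=T_z$.

\begin{lemma}\label{cotlar}
Suppose that $f$ depends only on the first segment, and put $f_i(k)=f(g_i^k)$ for $k\in\Z$. Then
\begin{equation}\label{id}
M_f(x)M_f(x)^*=B_f(x)+\sum_i\sum_{w\in W_i}\sum_{k,l\ne0}D_i(k,l)\,x_{g_i^kw}\,x_{g_i^lw}^*,
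\end{equation}
where $D_i(k,l)=\big(f_i(k)-f_i(k-l)\big)\overline{\big(f_i(l)-f_i(l-k)\big)}$.
\end{lemma}

\begin{proof}
The product $x_gx_h^*$ is a monomial at $gh^{-1}$. Expanding the four terms gives
$$M_f(x)M_f(x)^*-B_f(x)=\sum_{g,h}\big(f(g)-f(gh^{-1})\big)\overline{\big(f(h)-f(hg^{-1})\big)}\,x_gx_h^*.$$
We determine which pairs contribute. By symmetry, assume $\|g\|\ge\|h\|$. If $h=e$, the first factor is zero. Otherwise, reducing $gh^{-1}$ affects the blocks of $g$ from the right, at most one for each block of $h$. The first segment of $g$ is therefore reached only if $\|g\|=\|h\|$, all the later blocks of $g$ and $h$ agree, and their first segments are powers of the same generator. In every other case $gh^{-1}$ has the same first segment as $g$, and the first factor is again zero. What remains are the pairs $g=g_i^kw$, $h=g_i^lw$ with $k,l\ne0$ and $w\in W_i$. For these $gh^{-1}=g_i^{k-l}$, so the coefficient is $D_i(k,l)$.
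\end{proof}

We first apply (\ref{id}) to $T_z$. Here $D_i(k,l)=(z_i^k-z_i^{2k})\overline{(z_i^l-z_i^{2l})}$, so the remainder equals $Q(T_zx-T_{z^2}x)$. We have $Q(u-v)\le 2Q(u)+2Q(v)$. Moreover $Q(T_zx)=\pi_zQ(x)$, since both sides multiply $x_{g_i^kw}x_{g_i^lw}^*$ by $z_i^{k-l}$. Hence
\begin{equation}\label{char}
T_z(x)T_z(x)^*\le B_z(x)+2\pi_zQ(x)+2\pi_{z^2}Q(x).
\end{equation}
A second application of (\ref{id}) bounds $Q(x)$.

\begin{lemma}\label{sine}
Let $s_\theta(h)=\sqrt2\sin(k_1(h)\theta)$. For every polynomial $x$,
$$Q(x)\le\frac1{2\pi}\int_0^{2\pi}B_{s_\theta}(x)\,d\theta+5E(xx^*).$$
\end{lemma}

\begin{proof}
For $a,b\in\Z$, the mean of $2\sin a\theta\sin b\theta$ is $\delta_{a,b}-\delta_{a,-b}$. So for $f=s_\theta$ and $k,l\ne0$, the mean of $D_i(k,l)$ is
$$(\delta_{k,l}-\delta_{k,-l})-\delta_{l,2k}-\delta_{k,2l}+(\delta_{k,l}-1)=:\kappa(k,l)-1.$$
The matrix $\kappa$ is real and symmetric, and $\sum_l|\kappa(k,l)|\le5$. Since $\pm(uv^*+vu^*)\le uu^*+vv^*$, it follows that $\sum_{k,l}\kappa(k,l)u_ku_l^*\le5\sum_ku_ku_k^*$ for any finite family of operators $u_k$. Now average (\ref{id}) over $\theta$. The left side is positive, and the constant $-1$ contributes $-Q(x)$. Thus
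$$0\le\frac1{2\pi}\int_0^{2\pi}B_{s_\theta}(x)\,d\theta-Q(x)+5\sum_{g}x_gx_g^*.\qedhere$$
\end{proof}

\begin{thm}\label{key}
For $1<p<\infty$, the constant $c_p=\sup_{n}\sup_{z\in\T^n}\|T_z\|_{\cb}$ is finite. In particular,
$$c_p^{-1}\|x\|_p\le\|T_zx\|_p\le c_p\|x\|_p.$$
\end{thm}

\begin{proof}
Clearly $c_2=1$. Suppose $c_p<\infty$ for some $p\ge2$, and fix a polynomial $x$ with $\|x\|_{2p}=1$. Put
$$K=\sup_z\|T_zx\|_{2p},\qquad b=2c_pK+c_p^2.$$
Note that $K\le\sum_g\|x_g\|_{2p}<\infty$. H\"older's inequality gives $\|B_z(x)\|_p\le b$, so by (\ref{char})
\begin{equation}\label{step}
K^2\le b+4\|Q(x)\|_p.
\end{equation}
Up to a scalar of modulus $1/\sqrt2$, the map $M_{s_\theta}$ is $T_\zeta-T_{\bar\zeta}$, where $\zeta$ has argument $\theta$. So $\|M_{s_\theta}\|_{\cb}\le\sqrt2c_p$ on $L^p$ and $\|M_{s_\theta}x\|_{2p}\le\sqrt2K$, whence $\|B_{s_\theta}(x)\|_p\le2b$. As $Q(x)\geq0$, Lemma~\ref{sine} yields $\|Q(x)\|_p\le2b+5$. Using $c_p\ge1$, we obtain
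$$K^2\le9b+20\le18c_pK+29c_p^2,$$
and so $K\le20c_p$. Thus $c_{2p}\le20c_p$, and $c_p$ is finite for $p=2,4,8,\dots$ Interpolation covers $2\le p<\infty$. The adjoint of $T_z$ is $T_{\bar z}$, so duality covers $1<p<2$. The lower estimate follows from $T_{\bar z}T_z=\mathrm{id}$.
\end{proof}

\section{Transference from the Circle}

For a bounded function $m$ on $\Z$, let $M_m$ be the multiplier on $\F_n$ with symbol $m(k_1(h))$. Let $\tilde M_m$ be its restriction to $\F_1=\Z$, which is the usual Fourier multiplier on $\T$.

\begin{thm}[Mei--Xu]\label{main}
Let $1<p<\infty$ and $n\in\mathbb N\cup\{\infty\}$. The map $M_m$ is completely bounded on $L^p(\hat\F_n)$ if and only if $\tilde M_m$ is completely bounded on $L^p(\T)$. With $c_p$ as in Theorem~\ref{key},
$$\|\tilde M_m\|_{\cb}\le\|M_m\|_{\cb}\le c_p^2\,\|\tilde M_m\|_{\cb}.$$
\end{thm}

\begin{proof}
The first inequality holds by restriction. For the second, let $C=\|\tilde M_m\|_{\cb}$ be finite. Every finite family of polynomials $y_k$ satisfies
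\begin{equation}\label{circle}
\int_\T\Big\|\sum_km(k)\zeta^ky_k\Big\|_p^p\,d\zeta\le C^p\int_\T\Big\|\sum_k\zeta^ky_k\Big\|_p^p\,d\zeta,
\end{equation}
where $d\zeta$ is normalized Haar measure. Indeed, for matrices $y_k$ this is the definition of $C$. In general, choose homomorphisms $\rho_j$ from $\F_n$ onto finite groups such that each $g\ne e$ has $\rho_j(g)\neq e$ for large $j$. Replace $\la_g$ by the matrix $\la_{\rho_j(g)}$, and $\tau$ by the normalized trace. A polynomial $y$ becomes a bounded sequence of matrices $y^{(j)}$, and the moments of $|y^{(j)}|^2$ converge to those of $|y|^2$. By the Weierstrass theorem $\|y^{(j)}\|_p\to\|y\|_p$, and (\ref{circle}) follows by dominated convergence.

Given a polynomial $x$, take $y_k=\sum_{k_1(g)=k}x_g$. The two sums in (\ref{circle}) are then $T_\zeta M_mx$ and $T_\zeta x$. Applying Theorem~\ref{key} twice, we get
$$\|M_mx\|_p^p\le c_p^p\int_\T\|T_\zeta M_mx\|_p^p\,d\zeta\le c_p^pC^p\int_\T\|T_\zeta x\|_p^p\,d\zeta\le c_p^{2p}C^p\|x\|_p^p.\qedhere$$
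\end{proof}

The boundedness of the free Hilbert transform of \cite{MR17} for the free product $\Z*\Z*\cdots$, on which the earlier proofs rely, is now a consequence.

\begin{corollary}
Let $1<p<\infty$ and let $S$ be any set of generators. The projection onto the span of $\la_e$ and of the words that begin with a nonzero power of an element of $S$ has completely bounded norm at most $c_p$ on $L^p(\hat\F_n)$.
\end{corollary}

\begin{proof}
Take $z_i=1$ for $g_i\in S$ and $z_i=\zeta$ otherwise. The projection is the mean of $T_z$ over $\zeta\in\T$.
\end{proof}

\section{The Size of the Constant}

The recursion $c_{2p}\le20c_p$ makes $c_p$ grow at most polynomially, but with a larger exponent than the bound $O(p^2)$ of \cite{MX19}. If the growth matters, Lemma~\ref{sine} can be replaced by the following operator norm estimate. It gives the exponent obtained for the free Hilbert transform in \cite{MR17}. The splitting by the projections $L_i$ below is a standard device for free products; see for instance \cite{RX06}.

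\begin{prop}
For $1\le p\le\infty$ and every polynomial $x$, we have $\|Q(x)\|_p\le10\|x\|_{2p}^2$. Consequently, for $1<p<\infty$,
$$c_p\le6\max\Big\{p,\frac p{p-1}\Big\}^{\beta},\qquad\beta=\log_2(1+\sqrt2)<1.28.$$
\end{prop}

\begin{proof}
Let $E_i$ be the conditional expectation from $\mathcal N=\mathbb M_d\otimes\mathcal L(\F_n)$ onto $\mathcal N_i=\mathbb M_d\otimes\mathcal L(\langle g_i\rangle)$. Fix a finite set $J$ of pairs $(i,w)$ with $w\in W_i$. For $x\in\mathcal N$, let $V(x)$ be the row with entries
$$v_{i,w}=(E_i-E)(x\la_w^*),\qquad(i,w)\in J.$$
For a given polynomial $x$ we have $Q(x)=V(x)V(x)^*$ once $J$ is large enough. By orthogonality, $V$ is a contraction on $L^2$. By interpolation, the first claim will follow if $V$ has norm at most $\sqrt{10}$ on $L^\infty$.

Let $\|x\|_\infty\le1$, and put $q_i=\sum_wv_{i,w}v_{i,w}^*\in\mathcal N_i$. Comparing Fourier coefficients gives $\sum_iE(q_i)\le E(xx^*)\le1$. For $w,w'\in W_i$ we have $E_i(\la_w\la_{w'}^*)=\delta_{w,w'}$, so Bessel's inequality gives
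$$\sum_wE_i(x\la_w^*)E_i(x\la_w^*)^*\le E_i(xx^*)\le1.$$
The same holds with $E$ in place of $E_i$, and therefore $q_i\le4$. Let $L_i$ be the projection of $\mathbb C^d\otimes\ell_2(\F_n)$ onto $\mathbb C^d\otimes\ell_2(\F_n\setminus W_i)$. These projections are mutually orthogonal, and $L_i^\perp qL_i^\perp=E(q)L_i^\perp$ for $q\in\mathcal N_i$. Since $q_i\ge0$,
$$q_i\le2L_iq_iL_i+2L_i^\perp q_iL_i^\perp\le8L_i+2E(q_i).$$
Summing over $i$ gives $V(x)V(x)^*\le10$, as required.

Now (\ref{step}) becomes $K^2\le2c_pK+c_p^2+40$, so that
$$c_{2p}+\sqrt{20}\le(1+\sqrt2)(c_p+\sqrt{20}).$$
Starting from $c_2=1$, we get $c_{2^j}\le6\cdot2^{(j-1)\beta}$. If $p\geq2$ and $2^{j-1}<p\le2^j$, interpolation gives $c_p\le c_{2^j}\le6p^\beta$. Duality gives the case $p<2$.
\end{proof}

\end{document}
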